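\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that a perfect matching in a bipartite graph\\
meets at least half of the perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buci\'c, Devlin, Hendon, Horne and Lund proved that each perfect matching in a bipartite graph intersects at least half of the perfect matchings. Equivalently, at most half of the permutations on a digraph are derangements. They also showed that equality holds only for directed cycles. We give a short, self-contained proof of the full result. Its one new step is to follow a Hamilton cycle until it has parted from all the others, and then return to the start along one of the last to part from it.
\end{abstract}

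\section{Introduction}

Graphs and digraphs are finite and have at least one vertex. They have no loops and no repeated edges or arcs, but a digraph may contain both of the arcs $xy$ and $yx$. Cycles in a digraph are directed, do not repeat vertices, and have length at least two. Fixed points are not counted among the cycles of a permutation.

A \emph{permutation on} a digraph $G=(V,E)$ is a bijection $\sigma\colon V\to V$ such that, for every vertex $x$, either $\sigma(x)=x$ or $(x,\sigma(x))\in E$. It is a \emph{derangement} if it has no fixed point. These notions go back to Clark~\cite{Clark}. Thus a permutation on $G$ is a set, possibly empty, of vertex-disjoint cycles of $G$, and it is a derangement exactly when these cycles cover $V$.

\paragraph{Known results.}
The main theorem of Buci\'c, Devlin, Hendon, Horne and Lund has the following two forms \cite[Theorems 1 and 3]{BDHHL}.

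\begin{theorem}\label{thm:matching}
Every perfect matching $M$ of a bipartite graph $B$ shares an edge with at least half of the perfect matchings of $B$.
\end{theorem}

\begin{theorem}\label{thm:digraph}
At most half of the permutations on a digraph $G$ are derangements. Exactly half are derangements if and only if $G$ is a directed cycle.
\end{theorem}

Austhof, Bennett and Christo~\cite{ABC} later showed that the proportions that occur are dense in $[0,1/2]$.

The only earlier proof of these two theorems that we know is the original one \cite[Section 5]{BDHHL}. It reduces the problem to constructing an injection from Hamilton cycles to shorter, possibly trivial, cycles through a given vertex. Its authors identify this step as the main difficulty. They define the forward chords of a Hamilton cycle, partially order them, and shortcut the cycle along the first minimal one. They then invert this map: a case analysis locates the chord, and an induction recovers the order of the skipped vertices. Hamilton cycles with no forward chord need a separate argument.

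\paragraph{What is new.}
The contribution of this note is the proof of Lemma~\ref{lem}, which replaces that whole construction by one splice of two Hamilton cycles. It needs no ordering of chords, no inverse map and no induction. The cycles it produces are distinct simply because they begin differently.

The inequality in Lemma~\ref{lem} also follows from \cite[Lemma 13]{BDHHL}, so it is the proof that is new. The short reductions from matchings to permutations, and from permutations to Hamilton cycles, follow~\cite{BDHHL}. We give them in full, and no outside result is used.

\section{The proof}

\begin{lemma}\label{lem}
In a digraph with $h\ge 2$ Hamilton cycles, every vertex $v$ lies on at least $2h$ cycles.
\end{lemma}

\begin{proof}
Write each cycle through $v$ as the word that lists its vertices in order, starting at $v$. The \emph{tag} of a Hamilton cycle is its shortest prefix that is not a prefix of any other Hamilton cycle. No tag is a prefix of another, so no cycle begins with two tags. It therefore suffices to find two cycles beginning with each of the $h$ tags.

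Let $Py$ be the tag of a Hamilton cycle $H$, where $y$ is the last letter. Since $h\ge2$, the word $P$ is nonempty. By minimality, some other Hamilton cycle $H'$ begins with $P$. It visits $y$ but does not begin with $Py$, so
\[
H'=P\,X\,y\,Y
\]
for some words $X$ and $Y$, with $X$ nonempty. Follow $H$ from $v$ to $y$, and then follow $H'$ back to $v$. This traces the word $PyY$, which repeats no vertex because it is a subsequence of $H'$. So $PyY$ is a cycle beginning with $Py$. It differs from $H$ because it misses $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Fix a vertex $v$. Put two permutations on $G$ in the same class if they have the same cycles avoiding $v$. Consider one class, and let $U$ be the set of vertices outside those cycles. Suppose that the induced subdigraph $G[U]$ has $c$ cycles through $v$, of which $h$ are Hamilton cycles of $G[U]$.

A member of the class is obtained by adding either nothing or one of these $c$ cycles to the common cycles. So the class has $1+c$ members, of which $h$ are derangements. Now
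\begin{equation}\label{eq}
1+c\ \ge\ 2h,\qquad\text{with equality only if } c=h=1.
\end{equation}
This follows from $c\ge h$ when $h\le1$, and from Lemma~\ref{lem} when $h\ge2$. Summing over the classes shows that at most half of the permutations are derangements.

Suppose that exactly half are. Then equality holds in \eqref{eq} for every $v$ and every class. Taking the class of the identity, where $U=V$, we see that $G$ has a Hamilton cycle $H$ and that no vertex lies on any other cycle. An arc $xy$ outside $H$ would form another cycle with the path of $H$ from $y$ to $x$. Hence $G=H$. Conversely, a directed cycle has two permutations, one of which is a derangement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Label the two sides of $B$ as $a_1,\dots,a_n$ and $b_1,\dots,b_n$ so that $M=\{a_1b_1,\dots,a_nb_n\}$. Let $G$ be the digraph on $\{1,\dots,n\}$ with an arc $ij$ whenever $i\ne j$ and $a_ib_j$ is an edge of $B$. The map $\sigma\mapsto\{a_ib_{\sigma(i)}:1\le i\le n\}$ is a bijection from the permutations on $G$ to the perfect matchings of $B$. Under it, the derangements correspond to the matchings disjoint from $M$. Now apply Theorem~\ref{thm:digraph}.
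\end{proof}

\section{Remarks}

\paragraph{An example.}
The union of the directed cycles $12345$ and $15243$ has no other Hamilton cycle. The two tags are $12$ and $15$, and the splice produces the cycles $1243$ and $15$. The cycle $1243$ visits $3$ and $4$ in the opposite order to $12345$, so it does not arise from $12345$ by shortcutting along a chord. Thus the splice is a different map from the injection of~\cite{BDHHL}.

\paragraph{Tags.}
Identifying each word in a set by its shortest distinguishing prefix is a standard device from digital searching; see \cite[Section 6.3]{Knuth}.

\end{document}
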